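\documentclass{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hie}{\operatorname{Hier}}
\def\T{\mathbb T}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\cT{\mathcal T}\def\cS{\mathcal S}\def\cB{\mathcal B}
\def\la{\langle}\def\ra{\rangle}\def\ov{\overline}\def\wt{\widetilde}
\def\phi{\varphi}\def\epsilon{\varepsilon}\def\kappa{\varkappa}
\def\le{\leqslant}\def\ge{\geqslant}
\def\sm{\smallskip}\def\qed{\hfill$\square$\par\smallskip}

\begin{document}

\begin{center}
\bf\Large
Spherical functions on the group of spheromorphisms\\
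of the homogeneous non-locally finite tree
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
Let $\T$ be the tree whose vertices have countable valence and let $\Hie(\T)$
be its group of spheromorphisms. Neretin proved that an irreducible unitary
representation of $\Hie(\T)$ has at most one $\Aut(\T)$-fixed line. We describe
all representations that have such a line. A spheromorphism removes finitely many
edges and adds the same number of new ones. Assign random complex weights to
edges and divide the product of the added weights by the product of the removed
ones. Spherical functions are precisely the mean values of such ratios (and of
their degenerations) with respect to ergodic measures satisfying a balance
condition. We also give a parametrization without repetitions. Finally, we show
that $\Hie(\T)$ is not of type I and that multiplicity one fails for each
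representation of the complementary series of $\Aut(\T)$.
}

\section{Introduction}

\punct{The group $\Hie(\T)$}
Let $\T$ be the tree in which every vertex has countably infinite valence, and
let $V$ be its set of vertices. We call any two-element subset of $V$ an
{\it edge}, denote the set of all edges by $E$, and regard a graph on $V$ as a
subset of $E$. Let $\cT$ be the set of trees on $V$ that differ from $\T$ in
finitely many edges. A {\it spheromorphism} is a permutation $g$ of $V$ such
that $g\T\in\cT$. We put
$$G=\Hie(\T),\qquad K=\Aut(\T).$$
The group $K$ carries the topology of pointwise convergence and is open in $G$.
All trees of $\cT$ are isomorphic to $\T$, so $G/K=\cT$.

\punct{Spherical representations}
An irreducible unitary representation $\rho$ of $G$ is {\it spherical} if its
$K$-fixed vectors form a line. For a unit vector $\xi$ of this line,
$\Phi(g)=\la\rho(g)\xi,\xi\ra$ is the {\it spherical function}; it determines
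$\rho$.

Neretin \cite{Ner1} proved that the space of $K$-fixed vectors of an irreducible
representation has dimension $\le1$. He obtained examples of spherical
representations by restriction from two larger groups; one family has spherical
functions $\nu^{\#(g\T\setminus\T)}$, $0\le\nu\le1$. For locally finite trees he
asked in \cite{Ner2} whether spherical functions can be classified and whether
the group is of type I. The second question has a negative answer by Caprace,
Le Boudec and Matte Bon \cite{CLM}. Here we treat both questions for the tree
$\T$, for which we know of no earlier results on either of them.

\punct{Monomials and balanced measures}\label{ss:monomials}
For a system of weights $w:E\to\C\setminus0$ define a function on $\cT$ by
\begin{equation}\label{eq:psi}
\psi_w(T)=\prod_{f\in T\setminus\T}w_f\Big/\prod_{e\in\T\setminus T}w_e .
\end{equation}
Let $\Omega$ be the closure of the set of all $\psi_w$ in the topology of
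pointwise convergence. We call elements of $\Omega$ {\it monomials}.

The limit points are easy to describe. Let $\ell:E\to\Q$ be a function; we call
$\ell(e)$ the {\it level} of $e$. A tree $T\in\cT$ is {\it $\ell$-minimal} if
$\sum_{T'\setminus T}\ell\ge\sum_{T\setminus T'}\ell$ for all $T'\in\cT$. Let
$\T$ be $\ell$-minimal. Replacing $w_e$ by $\epsilon^{\ell(e)}w_e$ and letting
$\epsilon\to+0$, we get the monomial that equals $\psi_w$ on $\ell$-minimal
trees and vanishes on all other trees. Each monomial has this form, see
Subsect.~\ref{ss:levels}.

If $\psi\in\Omega$ and $\psi(g\T)\ne0$, then $\psi^g(T):=\psi(gT)/\psi(g\T)$
is again a monomial. A probability measure $\mu$ on $\Omega$ is {\it balanced} if
\begin{equation}\label{eq:balance}
\int_{\psi(g\T)\ne0}f(\psi^g)\,|\psi(g\T)|^2\,d\mu(\psi)
=\int_{\psi(g^{-1}\T)\ne0}f(\psi)\,d\mu(\psi)
\end{equation}
for all $g\in G$ and all Borel functions $f\ge0$. For $g\in K$ this says that
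$\mu$ is $K$-invariant; we call $\mu$ {\it ergodic} if it is ergodic under $K$.
Informally, (\ref{eq:balance}) means that $\T$ looks like a random spanning tree
of the complete graph on $V$ with conductances $|w_e|^2$.

\begin{theorem}\label{th:main}
{\rm a)} The $K$-biinvariant positive definite functions on $G$ with
$\Phi(1)=1$ are precisely the functions
\begin{equation}\label{eq:main}
\Phi_\mu(g)=\int_\Omega\psi(g\T)\,d\mu(\psi),
\end{equation}
where $\mu$ ranges over balanced measures on $\Omega$.

{\rm b)} The spherical functions are precisely the functions $\Phi_\mu$ with
ergodic balanced~$\mu$.
\end{theorem}

The main point is that $\mu$ lives on monomials, so that only interactions along
single edges occur. Different measures can give the same function.
Theorem~\ref{th:bijection} removes these repetitions, at the price of replacing
the numbers $w_e$ by vectors. Neretin's theorem follows from our description,
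see Subsect.~\ref{ss:sphericity}.

\sm
{\sc Examples.} 1) Let $(Y,\eta)$ be a probability space and let $a(x,y)$ be a
symmetric complex function without zeros such that $\int|a(x,y)|^2d\eta(y)=1$.
Let $(x_v)_{v\in V}$ be the stationary Markov chain indexed by $\T$ with
transition density $|a|^2$, and put $w_{\{u,v\}}=a(x_u,x_v)$. The law of
$\psi_w$ is balanced, and
$$
\Phi_\mu(g)=\int_{Y^F}\prod_{\{u,v\}\in g\T,\ u,v\in F}a(x_u,x_v)
\prod_{\{u,v\}\in\T,\ u,v\in F}\ov{a(x_u,x_v)}\;d\eta^F(x),
$$
where $F$ spans a finite subtree of $\T$ containing all removed and added edges.

2) One can also take a countable group $\Gamma$, the weights $a(x_u^{-1}x_v)$,
where $a(s)=a(s^{-1})\ne0$ and $\sum|a(s)|^2=1$, and a chain with independent
increments. The integral becomes a sum over $\Gamma\backslash\Gamma^F$.
\hfill$\boxtimes$

\punct{Other $K$-types}
Denote by $\Pi_\lambda$ the representation of $K$ determined by the positive
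definite kernel $\lambda^{d(u,v)}$ on $V$, see \cite{Ols1}, \cite{Ner1}. It is
irreducible, and $\Pi_1$ is the trivial representation. The multiplicity one
theorem does not extend to $\Pi_\lambda$ with $|\lambda|<1$.

\begin{theorem}\label{th:wild}
{\rm a)} The group $G$ has a factor representation of type {\rm II}. So it is
not of type {\rm I}.

{\rm b)} For any $\lambda\in(-1,1)$ and any $n=1,2,\dots,\infty$ there is an
irreducible unitary representation of $G$ whose restriction to $K$ contains
$\Pi_\lambda$ with multiplicity $n$.
\end{theorem}

\punct{The method and related work}
In Section \ref{s:patches} we diagonalize a commutative semigroup of weak limits
of surgeries performed far away. This is a form of Olshanski's semigroup method
\cite{Ols2} and of Neretin's train \cite{Ner1}; compare Ressel's approach
\cite{Res} to de Finetti's theorem. The main step is Section \ref{s:structure},
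where we determine the fibers of the resulting direct integral.

The nearest analogs of Theorem \ref{th:main} are the representations of
reflection positive graph parameters as partition functions, due to Freedman,
Lov\'asz and Schrijver \cite{FLS} and to Lov\'asz and Szegedy \cite{LS}. We borrow
the idea of twin nodes from that theory. Its theorems do not apply here, since
our parameter is defined only on pairs of trees. Multiplicative relations between
spanning trees, as in Subsect.~\ref{ss:levels}, are familiar from matroid
theory \cite{White}, \cite{DW}. Section \ref{s:wild} uses the standard device of
twisting a representation by a group-valued cocycle.

Condition (\ref{eq:balance}) resembles the unimodularity of random networks
\cite{AL}. As in that theory, our parameters are measures subject to an explicit
identity, and we do not give a list of all solutions of the identity. In
particular, we do not know whether each spherical function comes from a Markov
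chain with values in a Borel groupoid, as in the examples above. Our arguments
use infinite valence throughout and say nothing about locally finite trees.

\section{Kernels on the set of trees}

\punct{Notation}
For $T\in\cT$ and $f\notin T$ let $T[f]$ be the path in $T$ joining the ends of
$f$. The graph $T-e+f$ is a tree if and only if $e\in T[f]$.

A nonempty set $U\subset V$ is {\it connected in $T$} if the edges of $T$ lying
inside $U$ form a tree $\tau$ on $U$. The other edges form a forest $\phi$ with
exactly one point of $U$ in each component, and we write $T=\tau\phi$. If
$\tau\phi$, $\tau'\phi'\in\cT$, then $\tau'\phi\in\cT$. We say that $\tau\phi$ and
$\tau'\phi$ {\it coincide outside $U$}. Any finitely many trees of $\cT$ coincide
outside a suitable finite set. For finite $U$, any two forests $\phi$, $\phi'$
are related by a permutation fixing $U$ pointwise, since all valences are infinite.

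A {\it kernel} is a nonzero positive semidefinite function $\gamma$ on
$\cT\times\cT$. We write $\gamma(T,T')=\la\xi_T,\xi_{T'}\ra$, inner products
being linear in the first argument. The {\it support} of $\gamma$ is
$\cS=\{T:\gamma(T,T)>0\}$. We identify $K$-biinvariant positive definite
functions with $G$-invariant kernels by $\Phi(g)=\Phi(g\T,\T)$.

A kernel is {\it factorizable} if for each nonempty $U\subset V$ there are
functions $\alpha$, $\beta$ such that
\begin{equation}\label{eq:fact}
\gamma(\tau\phi,\tau'\phi')=\alpha(\tau,\tau')\,\beta(\phi,\phi').
\end{equation}
It suffices to verify this for finite $U$. Indeed, (\ref{eq:fact}) is the vanishing
of certain $2\times2$ minors. Each minor involves finitely many trees, and for
these trees $U$ can be replaced by a finite subset.

\punct{Tensor kernels}\label{ss:tensor}
Let $\ell:E\to\Q$ be such that the set $\cS$ of $\ell$-minimal trees is
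nonempty. A {\it $q$-cluster} is a component of the graph $\{e:\ell(e)<q\}$ on $V$.
If $S\in\cS$ and $e\in S[f]$, then $\ell(e)\le\ell(f)$, with equality if and only if
$S-e+f\in\cS$. Hence all clusters are connected in $S$.

An edge is {\it admissible} if it belongs to a tree of $\cS$. Two admissible
edges are {\it parallel} if they have the same level $q$ and join the same pair
of $q$-clusters. A tree of $\cS$ contains at most one edge from each class $\Pi$
of parallel edges.

Assign to each admissible edge a nonzero vector $v_e=(a_e,n_e)$, where
$a_e\in\C$ and $n_e$ lies in a Hilbert space, and put $v_\varnothing=(1,0)$. Fix
$S\in\cS$ and $C>0$. The corresponding {\it tensor kernel} is
\begin{equation}\label{eq:tensor}
\gamma(T,T')=C\prod_\Pi
\frac{\la v_{T\cap\Pi},v_{T'\cap\Pi}\ra}{\|v_{S\cap\Pi}\|^2}
\quad\text{for $T,T'\in\cS$},
\end{equation}
and $\gamma(T,T')=0$ otherwise. All but finitely many factors equal 1.

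Tensor kernels are factorizable. Indeed, if $\tau\phi$ and $\tau'\phi'$ are
minimal, then so is $\tau\phi'$. In particular, no edge of $\tau$ is parallel to
an edge of $\phi'$, and the product (\ref{eq:tensor}) splits.

\punct{Random kernels}\label{ss:random}
A {\it random kernel} is a measurable family of kernels $\gamma_x$ over a
$\sigma$-finite measure space $(X,m)$ such that each measure
$\nu_T=\gamma_x(T,T)\,m$ has total mass 1. Its {\it law} is the functional
$f\mapsto\int f(\gamma_x)\,dm$ on Borel functions $f\ge0$ satisfying
$f(t\gamma)=tf(\gamma)$ for $t>0$. Its {\it mean} is $\int\gamma_x\,dm$.
A random kernel is {\it invariant} if its law is $G$-invariant. It is
{\it ergodic} if, in addition, the distribution of $\gamma_x/\gamma_x(\T,\T)$ with
respect to $\nu_\T$ is $K$-ergodic.

This distribution determines an invariant law. Conversely, take a $K$-invariant
probability measure on kernels with $\gamma(\T,\T)=1$, and let $\mu_T$,
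$T\in\cT$, be its translates. Suppose that $\mu_T$ and $\mu_{T'}$ give the same
integral to each $f$ that vanishes unless $T,T'\in\cS$. Enumerate $\cT$ and use
$\mu_T$ on the set of kernels for which $T$ is the first tree of the support.
This gives an invariant law. For the kernels $\psi(T)\ov{\psi(T')}$ the
compatibility condition is (\ref{eq:balance}).

\punct{Patches. The parametrization}\label{ss:patches}
A {\it patch} $\sigma$ consists of a finite set $F\subset V$ (the {\it foot}), a
finite auxiliary set $D$, and two forests $\phi_0$, $\phi_1$ on $F\sqcup D$, each
having exactly one point of $F$ in every component.

Let $C\supset F$ be a finite set connected in $T$. To {\it place} $\sigma$ in $T$
outside $C$, we choose an injection $D\to V\setminus C$ which, together with the
identity of $F$, sends the edges of $\phi_0$ to edges of $T$. Then we replace the
image of $\phi_0$ by the image of $\phi_1$ and get a tree $T^\sigma\in\cT$. For each
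$\sigma$ we fix placements $\sigma_1,\sigma_2,\dots$ in $\T$ with pairwise
disjoint images of $D$. For given $T$ and $C$, all but finitely many of them are
placements in $T$ outside $C$.

Consider an invariant random factorizable kernel. For $T$ in the support of
$\gamma_x$ put
\begin{equation}\label{eq:chi}
r_n(x)=\frac{\gamma_x(T^{\sigma_n},T)}{\gamma_x(T,T)},\qquad
\chi_\sigma(x)=\lim_{N\to\infty}\frac1N\sum_{n\le N}r_n(x),
\end{equation}
omitting finitely many terms. With respect to $\nu_T$ the sequence $r_n$ is
exchangeable, and $\int|r_n|^2d\nu_T\le1$. So the limit exists almost everywhere
and in $L^2(\nu_T)$. By (\ref{eq:fact}) it does not depend on $T$. We say that the
random kernel is {\it reduced} if almost every $\gamma_x$ is proportional to a
measurable function of the numbers $\chi_\sigma(x)$. This is the analog of the
absence of twins in a graphon.

\begin{theorem}\label{th:bijection}
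Taking the mean is a bijection from the set of laws of reduced invariant random
tensor kernels onto the set of $K$-biinvariant positive definite functions on $G$
with $\Phi(1)=1$. A function is spherical if and only if the corresponding law
is ergodic.
\end{theorem}

\section{The semigroup of patches}\label{s:patches}

\begin{proposition}\label{pr:canonical}
Any invariant kernel $\Phi$ with $\Phi(\T,\T)=1$ is the mean of a reduced
invariant random factorizable kernel, and the law of the latter is unique. If
$\Phi$ is spherical, then this law is ergodic.
\end{proposition}

The proof occupies the next three subsections.

\punct{Commuting operators}
We identify patches that differ by a renaming of $D$ or by isolated points of the
foot. Uniting feet and taking disjoint unions of auxiliary sets, we get a
countable commutative semigroup $\Sigma$ with unit. It has the involution
$\sigma\mapsto\sigma^*$ transposing $\phi_0$ and $\phi_1$, and $G$ acts on it by
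moving feet. Let $\Sigma_F$ be the subsemigroup of patches with foot $F$.

Let $H$ be the Hilbert space of $\Phi$, with vectors $\xi_T$ and representation
$\rho(g)\xi_T=\xi_{gT}$. Let trees $T_1,\dots,T_k$ coincide outside a finite set
$C$ containing the foot of $\sigma$, and place $\sigma$ outside $C$. The isomorphism
type of the pair $(T_i^\sigma,T_j)$ does not depend on the placement. The family
$(T_i^\sigma)$ is isomorphic to $(T_i)$, and the pair $(T_i^\sigma,T_j)$ is
isomorphic to $(T_i,T_j^{\sigma^*})$. Therefore there is a contraction $A_\sigma$
in $H$ such that
$$
\xi_{T^{\sigma_n}}\to A_\sigma\xi_T\ \text{weakly},\qquad
\la A_\sigma\xi_T,\xi_{T'}\ra=\Phi(T^\sigma,T'),\qquad A_\sigma^*=A_{\sigma^*}.
$$
Placing two patches one after the other, we get
$A_\sigma A_{\sigma'}=A_{\sigma\sigma'}$. Also
$\rho(g)A_\sigma\rho(g)^{-1}=A_{g\sigma}$.

Let $X$ be the compact space of unital homomorphisms $x$ from $\Sigma$ to the closed
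unit disk such that $x(\sigma^*)=\ov{x(\sigma)}$. By the spectral theorem there are
unique complex measures $\nu_{T,T'}$ on $X$ with
$$\int x(\sigma)\,d\nu_{T,T'}(x)=\Phi(T^\sigma,T').$$
They form a positive semidefinite matrix, and $g\nu_{T,T'}=\nu_{gT,gT'}$.
Enumerate $\cT=\{T_i\}$, put $m=\sum2^{-i}\nu_{T_i,T_i}$, and let
$\gamma_x(T,T')$ be the density of $\nu_{T,T'}$ with respect to $m$. We get an
invariant random kernel with mean $\Phi$, which we call {\it canonical}. The space
$H$ is the direct integral of the Hilbert spaces of the kernels $\gamma_x$, and
$A_\sigma$ is the multiplication by $x(\sigma)$.

If a set $Y\subset X$ is $K$-invariant modulo $\nu_\T$, then $1_Y\xi_\T$ is
$K$-fixed. So the canonical kernel of a spherical function is ergodic.

\punct{Factorization}
Fix a finite set $U=F$; there are finitely many trees $\tau$ on it. Let $x_F$ be the
restriction of $x$ to $\Sigma_F$, and let $\lambda_{\tau,\tau'}$ be the image of
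$\nu_{\tau\phi,\tau'\phi}$ under $x\mapsto x_F$. It does not depend on $\phi$,
because the forests $\phi$ are related by permutations fixing $F$. Let
$\alpha_{\tau,\tau'}$ be the (bounded) density of $\lambda_{\tau,\tau'}$ with respect
to $\sum_\tau\lambda_{\tau,\tau}$.

Fix $\phi$, $\phi'$ and $\sigma\in\Sigma$, and place $\sigma$ far away. Then
$(\tau\phi)^\sigma=\tau\phi''$, where $\phi''$ does not depend on $\tau$. A
sufficiently large finite part of the pair $(\phi',\phi'')$ is a patch
$\wt\sigma\in\Sigma_F$. We claim that
\begin{equation}\label{eq:h}
\int x(\sigma)\,h(x_F)\,d\nu_{\tau\phi,\tau'\phi'}
=\int x_F(\wt\sigma)\,h(x_F)\,d\lambda_{\tau,\tau'}
\end{equation}
for all bounded Borel $h$. If $h=x_F(\sigma')$ with $\sigma'\in\Sigma_F$, then both
sides equal $\Phi\bigl((\tau\phi'')^{\sigma'},\tau'\phi'\bigr)$. The general case
follows from the Stone--Weierstrass theorem.

Put $N_{\phi,\phi'}=\sum_\tau\nu_{\tau\phi,\tau\phi'}$. Take
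$h=\alpha_{\tau_1,\tau_2}$ and $\tau'=\tau$ in (\ref{eq:h}), and sum over $\tau$. Then
use (\ref{eq:h}) with $h=1$. We get
$$
\int x(\sigma)\,\alpha_{\tau_1,\tau_2}(x_F)\,dN_{\phi,\phi'}
=\int x_F(\wt\sigma)\,d\lambda_{\tau_1,\tau_2}
=\int x(\sigma)\,d\nu_{\tau_1\phi,\tau_2\phi'}.
$$
Since $\sigma$ is arbitrary,
$\nu_{\tau_1\phi,\tau_2\phi'}=\alpha_{\tau_1,\tau_2}N_{\phi,\phi'}$. Thus almost all
$\gamma_x$ are factorizable.

\punct{Uniqueness}
Now take any invariant random factorizable kernel with mean $\Phi$. The space $H$
lies in the direct integral of the Hilbert spaces of the $\gamma_x$. We claim that
\begin{equation}\label{eq:mult}
A_\sigma\xi_T=\chi_\sigma\xi_T .
\end{equation}
On the set where $\gamma_x(T,T)>0$, formula (\ref{eq:fact}) gives
$\gamma_x(T^{\sigma_n},T')=r_n(x)\gamma_x(T,T')$ for large $n$. So on this set the
Ces\`aro means of $\xi_{T^{\sigma_n}}$ converge weakly to $\chi_\sigma\xi_T$. On the
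complementary set, (\ref{eq:fact}) gives
$\gamma_x(T^{\sigma_n},T^{\sigma_n})\,\gamma_x(T^{\sigma_k},T^{\sigma_k})=0$ for
large $n\ne k$. There the vectors $\xi_{T^{\sigma_n}}$ have disjoint supports and tend
weakly to 0. This proves (\ref{eq:mult}).

Hence $A_\sigma$ is the restriction to $H$ of the multiplication by $\chi_\sigma$.
Therefore $\chi_{\sigma\sigma'}=\chi_\sigma\chi_{\sigma'}$ and $|\chi_\sigma|\le1$
almost everywhere. Since $A_\sigma$ is normal,
$$
\int|\chi_\sigma-\ov{\chi_{\sigma^*}}|^2d\nu_T
=\|A_\sigma\xi_T\|^2+\|A_\sigma^*\xi_T\|^2-2\la A_\sigma A_\sigma^*\xi_T,\xi_T\ra=0 .
$$
So $\chi=(\chi_\sigma)$ takes values in the space of characters of $\Sigma$, and it
sends the measure $\gamma_x(T,T')\,m$ to $\nu_{T,T'}$. If the random kernel is
reduced, then it follows that its law is the canonical one. For the canonical kernel
(\ref{eq:mult}) gives $\chi(x)=x$, so it is reduced. Proposition
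\ref{pr:canonical} is proved. \qed

\punct{Recurrence}
Consider a tree $T$, a finite set $F$ connected in $T$, and an edge of $T$ inside
$F$. Removing this edge splits $F$ into two parts; let $B$ be one of them. A kernel
$\gamma$ is {\it recurrent} if for all such data with $T\in\cS$ there are
$k_1,k_2,\ldots\in\Aut(T)$ with the following properties:

\sm
$\bullet$ the $k_i$ fix $F\setminus B$ pointwise, and the sets $k_iB$ are disjoint
from $F$ and from one another;

$\bullet$ for all $S$, $S'$ coinciding with $T$ outside $F$, we have
$\gamma(k_iS,k_iS')\to\gamma(S,S')$, and $k_iS\in\cS$ if and only if $S\in\cS$.

\begin{lemma}\label{l:recurrent}
Almost every value of an invariant random kernel is recurrent.
\end{lemma}

{\sc Proof.} There are countably many data; fix one. Take $k_0=1$ and
$k_1,k_2,\dots$ with the first property. Let $Y_i$ be the finite matrix
$\gamma_x(k_iS,k_iS')/\gamma_x(T,T)$ together with the set of zeros of its diagonal.
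Any finite permutation of the sets $k_iB$ is realized by an automorphism of $T$ fixing
$F\setminus B$. So the sequence $Y_i$ is exchangeable with respect to $\nu_T$. It takes
values in a separable metric space, and by the Poincar\'e recurrence theorem it almost
surely has a subsequence converging to $Y_0$. \qed

\section{The structure of factorizable kernels}\label{s:structure}

\begin{theorem}\label{th:structure}
Any recurrent factorizable kernel is a tensor kernel.
\end{theorem}

Throughout this section $\gamma$ is such a kernel and $\cS$ is its support.

\punct{Reduction to single exchanges}
For $T\in\cS$ and $e\in T[f]$ put
$$r_T(e,f)=\gamma(T-e+f,T)/\gamma(T,T).$$

\begin{lemma}\label{l:exchange}
Let $T\in\cS$, $T'\in\cT$. There is a bijection $e\mapsto e'$ from $T\setminus T'$ to
$T'\setminus T$ such that $e\in T[e']$ and
$$\gamma(T',T)=\gamma(T,T)\prod_{e\in T\setminus T'}r_T(e,e').$$
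\end{lemma}

{\sc Proof.} Let $T'\ne T$ coincide with $T$ outside a finite set $F$. Choose
$e\in T\setminus T'$ that cuts off from $F$ a part $B$ containing no edges of
$T\setminus T'$. Then $B$ is connected in $T'$. Let $u$ be the end of $e$ outside $B$,
and let $f$ be the first edge of the path in $T'$ from $B$ to $u$. Then $f\notin T$,
$e\in T[f]$, and $T''=T'-f+e$ is a tree. By induction it suffices to prove that
\begin{equation}\label{eq:step}
\gamma(T',T)=r_T(e,f)\,\gamma(T'',T).
\end{equation}

Take $k_i$ from the definition of recurrence. Put $e_i=k_ie$, $f_i=k_if$, $B_i=k_iB$,
$r_i=r_T(e_i,f_i)$, and
$$\zeta_i=\xi_{k_iT'}-r_i\,\xi_{k_iT''}.$$
We show that these vectors are pairwise orthogonal. Let $j\ne i$, let $S$ be one of the
trees $k_jT'$, $k_jT''$, and let $R=k_jT''$.

First apply (\ref{eq:fact}) with $U=k_jF$. The trees $T$, $R$, $S$ have the same forest
$\phi$. The trees $T-e_i+f_i$ and $R-e_i+f_i$ have the same forest $\phi'$. By the
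definition of $r_i$ we have $\beta(\phi',\phi)=r_i\beta(\phi,\phi)$. Hence
\begin{equation}\label{eq:zero}
\la\xi_{R-e_i+f_i}-r_i\xi_R,\ \xi_S\ra=0 .
\end{equation}
Next, let $Z$ be the component of $u$ in the restriction of $T'$ to $F\setminus B$; it
contains an end of $f$. Apply (\ref{eq:fact}) with $U=Z\cup B_i\cup B_j$. On this set
$k_iT'$ and $R-e_i+f_i$ induce the same tree $\tau_1$, while $k_iT''$ and $R$ induce the
same tree $\tau_2$. The trees $k_iT'$, $k_iT''$ have a common forest $\phi_i$. The trees
$R$, $R-e_i+f_i$, $S$ have a common forest $\phi_j$. Write $S=\tau\phi_j$ and
$\Delta=\alpha(\tau_1,\tau)-r_i\alpha(\tau_2,\tau)$. Then (\ref{eq:zero}) says that
$\Delta\,\beta(\phi_j,\phi_j)=0$, whereas
$\la\zeta_i,\xi_S\ra=\Delta\,\beta(\phi_i,\phi_j)$. If $\Delta\neq0$, then
$\beta(\phi_j,\phi_j)=0$ and $\xi_S=0$. In both cases $\zeta_i\perp\xi_S$. So
$\zeta_i\perp\zeta_j$.

By recurrence, the norms $\|\zeta_i\|$ are bounded, and $\la\zeta_i,\xi_T\ra$ tends to
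the difference of the two sides of (\ref{eq:step}). By the Bessel inequality this limit
is 0. \qed

\punct{Levels}\label{ss:levels}
Fix $T\in\cS$ and put $\psi(S)=\bigl(\gamma(S,S)/\gamma(T,T)\bigr)^{1/2}$. The kernel
$\psi(S)\psi(S')$ is also recurrent and factorizable. So Lemma \ref{l:exchange}
expresses $\psi(S)$ as a product of the numbers $r(e,f)=\psi(T-e+f)$.

Let $\cB$ be the bipartite graph with parts $T$ and $E\setminus T$ in which $e$ and $f$
are adjacent if $e\in T[f]$. Let $\cB_+$ be its spanning subgraph formed by the pairs
with $r(e,f)\ne0$.

\begin{lemma}\label{l:cycle}
For any cycle $e_1,f_1,\dots,e_k,f_k$ in $\cB$, with $e_i\in T$ and $e_{k+1}=e_1$,
$$\prod_i r(e_i,f_i)=\prod_i r(e_{i+1},f_i).$$
\end{lemma}

{\sc Proof.} The two sides correspond to the two perfect matchings of the cycle. If the
cycle has a chord, then a matching containing the chord differs from each of them along
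a shorter cycle. So by induction we may assume that there are no chords.

Contract the components of $T-\{e_1,\dots,e_k\}$. In the resulting tree the path of $f_i$
consists of $e_i$ and $e_{i+1}$, so these two edges are adjacent. Since a tree has no
cycles, all $e_i$ have a common end. Let $C_i\subset V$ be the other end of $e_i$; then
$f_i$ joins $C_i$ and $C_{i+1}$. Let $T^i_j$ be obtained from $T$ by removing all edges
$e_l$ with $l\ne i$ and adding all $f_l$ with $l\ne j$. The set $C_1\cup\dots\cup C_k$ is
connected in these trees, and (\ref{eq:fact}) gives
$$\psi(T^1_k)\,\psi(T^k_1)=\psi(T^k_k)\,\psi(T^1_1).$$
For each of the four trees there is only one bijection as in Lemma \ref{l:exchange}. With
$x_i=r(e_i,f_i)$ and $y_i=r(e_{i+1},f_i)$ we get
$$(y_1\cdots y_{k-1})(x_2\cdots x_{k-1}\,y_k)=(x_1\cdots x_{k-1})(x_2\cdots x_k).$$
If $\prod x_i\ne0$, we cancel $x_2\cdots x_{k-1}$. The case $\prod y_i\ne0$ is
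symmetric. \qed

\begin{lemma}\label{l:levels}
There are $\ell:E\to\Q$ and $p:E\to(0,\infty)$ such that the level sets of $\ell$ are the
components of $\cB_+$, the support $\cS$ is the set of $\ell$-minimal trees, and
$$\frac{\gamma(S,S)}{\gamma(T,T)}=\prod_{f\in S\setminus T}p_f\Big/
\prod_{e\in T\setminus S}p_e\qquad\text{for $S\in\cS$.}$$
\end{lemma}

{\sc Proof.} Draw an arrow $e\to f$ for each $e\in T[f]$, and also an arrow $f\to e$ if
$r(e,f)\ne0$. Let $e\in T[f]$ and $r(e,f)=0$. A simple oriented path from $f$ to $e$ would
give a cycle for which exactly one side in Lemma \ref{l:cycle} vanishes. So there is no
such path, and the strongly connected components of our oriented graph are the components
of $\cB_+$. They form a countable partially ordered set, which admits an increasing
injection into $\Q$. This gives $\ell$ such that $\ell(e)\le\ell(f)$ for $e\in T[f]$, with
equality if and only if $r(e,f)\ne0$.

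By Lemma \ref{l:cycle} there are $w_e>0$ with $r(e,f)=w_f/w_e$ on $\cB_+$. Put $p=w^2$. By
Lemma \ref{l:exchange}, for any $S$ we have $\sum_{S\setminus T}\ell\ge\sum_{T\setminus S}\ell$,
with equality if and only if $\psi(S)\ne0$. In this case $\psi(S)=\prod w_{e'}/w_e$. \qed

{\sc Remark.} A monomial satisfies the identities of Lemma \ref{l:cycle} with $T=\T$, and
it equals $\prod r(e,e')$ for any bijection with $e\in\T[e']$. Indeed, these conditions are
closed and hold for $\psi_w$. The same proof with complex $w_e$ gives the description of
$\Omega$ stated in Subsect.~\ref{ss:monomials}. \hfill$\boxtimes$

\punct{The graph of a level. Twins}
A level containing no edges of $T$ consists of one edge, which is not admissible. Fix any
other level $q$. Let $\Lambda$ be the multigraph whose edges are the edges of level $q$ and
whose {\it nodes} are the $q$-clusters that they meet. Each $S\in\cS$ induces a spanning
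tree of $\Lambda$. Changing finitely many of its edges so as to get another spanning tree,
we remain in $\cS$.

The level $q$ is a component of $\cB_+$. Hence $\Lambda$ is connected and has neither loops
nor cut nodes. It follows that the analog of $\cB_+$ for any other spanning tree of
$\Lambda$ is also connected. So the partition of $E$ into levels does not depend on $T$.

Let $S,S'\in\cS$ differ only at the level $q$. Apply (\ref{eq:fact}) to the union of all
nodes and to individual nodes. We see that the cosine of the angle between $\xi_S$ and
$\xi_{S'}$ depends only on the two spanning trees of $\Lambda$. Now let $W$ be a finite
connected set of nodes. We complete all trees $\tau$ on $W$ by a common forest and denote the
corresponding unit vectors by $[\tau]$. By (\ref{eq:fact}), their inner products do not
depend on the completion.

\begin{lemma}\label{l:twins}
Let $D\subset\Lambda$ be a finite $2$-connected subgraph with at least three nodes, let $y$
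be a node of $D$, and let $\epsilon>0$. There are infinitely many nodes $y'$
{\rm(}{\it twins} of $y${\rm)} such that $\Lambda$ contains a copy of $D$ in which $y$ is
replaced by $y'$, the part $D-y$ is unchanged, and all inner products
$\la[\tau],[\tau']\ra$ of spanning trees are changed by less than $\epsilon$.
\end{lemma}

{\sc Proof.} Choose $S\in\cS$ containing a spanning tree of $D$ in which $y$ is a leaf. Let
$e$ be the edge of this spanning tree at $y$. Let $F$ be the smallest set connected in $S$
that contains the ends of all edges of $D$, and let $B=F\cap y$. Take $k_i$ from the
definition of recurrence. Recall that for $h\in S[f]$ the equality $\ell(h)=\ell(f)$ means
that $S-h+f\in\cS$. So for edges inside $F$ the $k_i$ preserve both this equality and its
failure.

Some edge $f$ of $D$ at $y$ is not parallel to $e$. The path $S[f]$ contains $e$ and another
edge of level $q$, which is fixed by $k_i$. Hence $k_if$ and $k_ie$ have level $q$. Comparing
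with $e$, we see that the images of all edges of $D$ at $y$ have level $q$.

Any edge $h$ of $S$ inside $B$ has level $<q$ and lies on $S[f]$ for some edge $f$ of $D$ at
$y$. Hence $\ell(k_ih)<q$, and $k_iB$ lies in a single node $y_i$. These nodes are distinct
and do not belong to $D$, because the $k_ie$ are distinct edges of $S$ of level $q$ leaving
$F$. The inner products converge by recurrence. \qed

If $\Lambda$ has at least three nodes, then it is $2$-connected, and any finite set of its
edges lies in such a subgraph $D$. Replacing the interior nodes of a path by twins, we get
the following property.

\sm
$(*)$ {\it Any two nodes are joined by a path whose interior nodes avoid a prescribed finite
set.}

\punct{Inner products of edges}
Consider oriented edges of $\Lambda$; each has a {\it tail} and a {\it head}, and $\bar e$ is
the reversal of $e$. A set of oriented edges is {\it one-way} if no tail is a head. For a
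finite one-way set choose disjoint finite connected sets of nodes $A$ and $B$, containing the
tails and the heads respectively. This is possible by $(*)$, and is trivial if there are only
two nodes. Choose spanning trees $\tau_A$, $\tau_B$ of these sets and put
$$\kappa(e,f)=\bigl\la[\tau_A+\tau_B+e],[\tau_A+\tau_B+f]\bigr\ra .$$

By (\ref{eq:fact}) this number does not depend on $\tau_A$, $\tau_B$, and does not change if we
enlarge $A$ or $B$. In fact it depends only on $e$, $f$. Indeed, given two choices $(A,B)$
and $(A',B')$, use $(*)$ to find a third choice $(A^\circ,B^\circ)$ that consists of the tails,
the heads, and nodes not used before. It has a common enlargement with each of the first two.

We have $\kappa(\bar e,\bar f)=\kappa(e,f)$, and $\kappa$ is positive semidefinite on each
one-way set. So we regard the edges of a one-way set as unit vectors of a Hilbert space, with
$\la e,f\ra=\kappa(e,f)$.

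\begin{proposition}\label{pr:rank-one}
There is a complex function $a$ on non-oriented edges of $\Lambda$ such that
$\kappa(e,f)=a(e)\ov{a(f)}$ for all one-way pairs of non-parallel edges, and the matrix
$\kappa(e,f)-a(e)\ov{a(f)}$ is positive semidefinite on each class of parallel edges.
\end{proposition}

If $\kappa$ vanishes on all non-parallel pairs (in particular, if there are only two nodes),
we put $a=0$. From now on assume that this is not the case.

We need a rule for calculations. Take disjoint finite connected sets of nodes
$C_0,\dots,C_k$ with fixed spanning trees. If edges $e_1,\dots,e_k$ join them into one tree,
denote its vector by $[e_1\cdots e_k]$. Extend this symbol multilinearly to linear combinations
of edges. Formula (\ref{eq:fact}), with $U$ the union of all the sets but one, gives:

\sm
{\it The leaf rule.} If $C_j$ is a leaf in each of two symbols, then their inner product is the
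inner product of the factors attaching $C_j$ (both oriented towards $C_j$, or both away from it)
times the inner product of the remaining symbols.

\sm
A sequence of oriented edges is {\it receding} if its heads are pairwise distinct, and its tails
are either all equal or pairwise distinct. When dealing with finitely many receding sequences and
finitely many fixed edges, we pass to subsequences in which the moving nodes are distinct from one
another and from the fixed nodes. We also assume that these subsequences converge weakly.

\begin{lemma}\label{l:collinear}
Let $e_n$, $f_n$ be receding sequences without common tails. Then their weak limits $t$, $s$ are
proportional.
\end{lemma}

{\sc Proof.} Let $t,s\ne0$. By Mazur's theorem there are convex combinations $t_1,t_2,t_3$ of the
$e_n$ and $s_1,s_2,s_3$ of the $f_n$, with disjoint sets of indices, that are $\epsilon$-close to
$t$ and $s$ respectively. By $(*)$ we can choose five disjoint connected sets $A$, $A'$, $B_1$,
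$B_2$, $B_3$ such that $t_i$ goes from $A$ to $B_i$ and $s_i$ goes from $A'$ to $B_i$. Up to
$O(\epsilon)$,
$$[t_1t_2s_2s_3]\approx[t_1t_3s_2s_3]\approx[t_1t_3s_2s_1]\approx[t_2t_3s_2s_1].$$
Indeed, the first difference has norm $\|t_1\|\,\|t_2-t_3\|\,\|s_2\|\,\|s_3\|$, as we see by
applying the leaf rule to $B_1$, then to $A$, and then to $B_2$, $B_3$. For the second difference we
start with $B_2$, $A'$, and for the third with $B_3$, $A$.

So the inner product of the first and the last symbols is $\|t\|^4\|s\|^4+O(\epsilon)$. On the other
hand, $B_1$ and $B_3$ are leaves in both symbols, and the leaf rule gives the value
$\la t_1,s_1\ra\la s_3,t_3\ra\|t_2\|^2\|s_2\|^2$. Letting $\epsilon\to0$, we get
$|\la t,s\ra|=\|t\|\,\|s\|$. \qed

\punct{Proof of Proposition \ref{pr:rank-one}}
{\it Step 1.} Let $e$ be an oriented edge with head $y$. Exhaust $\Lambda$ by finite $2$-connected
subgraphs $D_n$, and replace $y$ by a twin for $D_n$ with $\epsilon=1/n$. We get a receding sequence
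$e_n$ with the same tail as $e$, such that $\kappa(e_n,f)\to\kappa(e,f)$ for all $f$ not incident to
$y$. Let $t_e$ be its weak limit. For a one-way pair $e$, $f$ with different heads, we pass to the
limit first in one argument and then in the other, and get
\begin{equation}\label{eq:tt}
\kappa(e,f)=\la t_e,f\ra=\la t_e,t_f\ra .
\end{equation}

{\it Step 2. There are edges $e$, $f$ without common nodes such that $\kappa(e,f)\ne0$.}
Take non-parallel $e$, $f$ with $\kappa(e,f)\ne0$. If they have a common node $u$, we may assume that
it is their tail. By (\ref{eq:tt}), $t_e\ne0$. Replacing $u$ by a twin, we get a pair $e'$, $f'$ with
$\kappa(e',f')\ne0$, so $t_{e'}\ne0$. By Lemma \ref{l:collinear}, $\la t_e,t_{e'}\ra\ne0$. This number
is a limit of values of $\kappa$ on pairs without common nodes.

\sm
{\it Step 3.} Take $e$, $f$ as in Step 2 and replace both ends of $e$ by twins. We get edges $h_n$,
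pairwise without common nodes, with $\kappa(h_n,f)\to\kappa(e,f)\ne0$. Passing to a subsequence, we may
assume that $b(k)=\lim_n\kappa(k,h_n)$ exists for each oriented edge $k$, and that $b(h_n)$ converges.
In any of our Hilbert spaces the weak limit $\omega$ of $h_n$ satisfies $\la k,\omega\ra=b(k)$ and
$\|\omega\|^2=\lim b(h_n)$. Since $b(f)\ne0$, we have $\omega\ne0$. Put $a(k)=b(k)/\|\omega\|$.

For any oriented edge $e$ we have $\la t_e,\omega\ra=\lim\kappa(e,h_n)=b(e)$. By Lemma
\ref{l:collinear}, $t_e=a(e)\,\omega/\|\omega\|$. So (\ref{eq:tt}) gives
\begin{equation}\label{eq:aa}
\kappa(e,f)=a(e)\ov{a(f)}\qquad\text{if $e$, $f$ have different heads.}
\end{equation}
On a class of parallel, equally oriented edges, $\kappa(e,f)-a(e)\ov{a(f)}$ is the Gram matrix of the
vectors $e-a(e)\,\omega/\|\omega\|$.

\sm
{\it Step 4. The function $a$ does not depend on orientations.} The reversed sequence $\bar h_n$ has a
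weak limit $\omega'$ with $\la k,\omega'\ra=b(\bar k)$ and $\|\omega'\|=\|\omega\|$. Applying Lemma
\ref{l:collinear} to $h_{2n}$ and $\bar h_{2n+1}$, we get $\omega'=\theta\omega$. So
$a(\bar k)=\bar\theta a(k)$ for all $k$, and $\theta^2=1$.

Choose six convex combinations $\omega_{ij}$ of the $h_n$, where $i\ne j$ and $i,j\in\{1,2,3\}$, that have
disjoint sets of indices and are $\epsilon$-close to $\omega$. Choose disjoint connected sets $C_1$, $C_2$,
$C_3$ such that $\omega_{ij}$ goes from $C_i$ to $C_j$. The reversal of $\omega_{ji}$ is $\epsilon$-close to
$\theta\omega$. Hence, inside a symbol, $\omega_{ji}$ can be replaced by $\theta\omega_{ij}$ with an error
$O(\epsilon)$. By the leaf rule,
$$
[\omega_{12}\omega_{23}]\approx[\omega_{13}\omega_{23}]\approx[\omega_{13}\omega_{21}]
\approx\theta[\omega_{31}\omega_{21}]\approx\theta[\omega_{32}\omega_{21}]
\approx\theta^3[\omega_{12}\omega_{23}].
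$$
The norm of this symbol is $\|\omega\|^2+O(\epsilon)$. Thus $\theta^3=1$, and so $\theta=1$.

Two non-parallel edges have different heads or different tails. In the second case we reverse both and
apply (\ref{eq:aa}). \qed

\punct{Proof of Theorem \ref{th:structure}}\label{ss:end}
On each class of parallel edges choose vectors $n^\circ_e$ with the Gram matrix
$\kappa(e,f)-a(e)\ov{a(f)}$. Put $v_e=(a_e,n_e)=\sqrt{p_e}\,(a(e),n_e^\circ)$, so that $\|v_e\|^2=p_e$. Let
$S\in\cS$, $e\in S[f]$ and $\ell(e)=\ell(f)$. Then
$$
r_S(e,f)=\sqrt{p_f/p_e}\;\kappa(f,e)=
\begin{cases}\la v_f,v_e\ra/p_e&\text{if $e$, $f$ are parallel,}\\
a_f\ov{a_e}/p_e&\text{otherwise.}\end{cases}
$$
Let $S'\in\cS$. Both $S$ and $S'$ are minimal, so the bijection $S\setminus S'\to S'\setminus S$ of Lemma
\ref{l:exchange} preserves levels. If $f\in S'\setminus S$ is parallel to $e\in S$, then $e$ is the only edge
of its level in $S[f]$, and hence $f=e'$. Therefore the product in Lemma \ref{l:exchange} coincides with the
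ratio $\gamma(S',S)/\gamma(S,S)$ given by (\ref{eq:tensor}). The diagonal values agree by Lemma
\ref{l:levels}. \qed

{\sc Remark.} The data are essentially determined by $\gamma$. The partition into levels depends only on
$\cS$. So does parallelism: two admissible edges are parallel if and only if no tree of $\cS$ contains both.
On each level, $p$ is unique up to a positive factor. If $a\ne0$ on a level, then $a(h_n)\ne0$ for all large
$n$. So for any $e$ there are $f$, $h$ such that $e$, $f$, $h$ are pairwise non-parallel and
$|a(e)|^2=\kappa(e,f)\kappa(h,e)/\kappa(h,f)$, and $a$ is unique up to a factor of modulus 1. Always taking
the first suitable edges in a fixed enumeration, we obtain the partitions, the numbers $a_e$ and the inner
products $\la n_e,n_f\ra$ as Borel functions of $\gamma$. \hfill$\boxtimes$

\section{Spherical functions}

\punct{From vectors to numbers}\label{ss:gauss}
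Let $\gamma$ be a recurrent tensor kernel with the data constructed above. Take centered, circularly symmetric,
jointly Gaussian complex variables $z_e$, independent for different classes of parallel edges, with
$\mathbf E\,z_e\ov{z_f}=\la n_e,n_f\ra$ inside a class. Put $w_e=a_e+z_e$; these numbers are almost surely
nonzero. For $T\in\cS$ let $P_T$ be the product of the distributions of the classes, where the distribution of
a class containing an edge $e\in T$ is multiplied by $|w_e|^2/\|v_e\|^2$. Put
$$\psi(T')=\prod_{f\in T'\setminus T}w_f\Big/\prod_{e\in T\setminus T'}w_e\quad\text{for $T'\in\cS$,}$$
and $\psi(T')=0$ for $T'\notin\cS$. For $T=\T$ this is a monomial. Comparing with (\ref{eq:tensor}) class by
class, we get for $T,T'\in\cS$
\begin{equation}\label{eq:lift}
|\psi(T')|^2\,\gamma(T,T)\,P_T=\gamma(T',T')\,P_{T'},\qquad
\int\psi(T')\,dP_T=\frac{\gamma(T',T)}{\gamma(T,T)} .
\end{equation}
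The sets $T\setminus T'$ and $T'\setminus T$ have equally many edges at each level. So $\psi$ does not change
if all weights of one level are multiplied by a constant. By the remark in Subsect.~\ref{ss:end}, the
distribution of $\psi$ under $P_T$ depends only on $T$ and on $\gamma$ up to a factor. This dependence is
measurable and $G$-equivariant.

Now take an invariant random factorizable kernel with mean $\Phi$. By Lemma \ref{l:recurrent} and Theorem
\ref{th:structure}, the construction applies to almost all $\gamma_x$. Choose $x$ according to $\nu_\T$ and
then $\psi$ according to $P_\T$. Let $\mu$ be the resulting measure on $\Omega$.

\begin{lemma}\label{l:lift}
The measure $\mu$ is balanced and $\Phi_\mu=\Phi$. If the random kernel is ergodic, then so is $\mu$.
\end{lemma}

{\sc Proof.} By the first identity (\ref{eq:lift}), the left side of (\ref{eq:balance}) is the integral of
$\int f(\psi^g)\,dP_{g\T}$ against $\nu_{g\T}$ over the set where $\T\in\cS$. By invariance it equals the right
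side. The second identity gives $\Phi_\mu=\Phi$.

Let $Y\subset\Omega$ be $K$-invariant. Approximate it by an event $Y_F$ depending only on the values of $\psi$
on trees that coincide with $\T$ outside a finite set $F$. Choose $k\in K$ with $kF\cap F=\varnothing$. The
translate $kY_F$ approximates $Y$ equally well. Parallel edges of level $q$ have the same nonempty set of edges
of level $q$ on the paths in $\T$ joining their ends. So no class has edges both inside $F$ and inside $kF$, and
the events $Y_F$ and $kY_F$ are conditionally independent given $\gamma_x$. In the limit we see that the
conditional probability of $Y$ is 0 or 1. It is a $K$-invariant function of the kernel, so in the ergodic case it
is constant. \qed

\punct{The representation attached to a balanced measure}
Let $\mu$ be balanced. By Subsect.~\ref{ss:random} it defines an invariant law $M$ on the kernels
$\psi(T)\ov{\psi(T')}$, where $\psi$ ranges over nonzero multiples of translates of monomials. Let $H_\mu$ be the
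Hilbert space of Borel functions $f(\psi)$ such that $f(t\psi)=tf(\psi)$ for $t\in\C\setminus0$ and
$\|f\|^2:=M(|f|^2)<\infty$. The group $G$ acts unitarily in $H_\mu$ by substitutions and permutes the vectors
$\xi_T(\psi)=\psi(T)$. We have
$$\la\xi_{g\T},\xi_\T\ra=\int_\Omega\psi(g\T)\,d\mu(\psi)=\Phi_\mu(g).$$
So $\Phi_\mu$ is $K$-biinvariant and positive definite. Since $K$ is open, the representation in the span of the
$\xi_T$ is continuous.

\begin{lemma}\label{l:fixed}
The $K$-fixed vectors of $H_\mu$ are the products $h\,\xi_\T$, where $h\in L^2(\Omega,\mu)$ is $K$-invariant.
\end{lemma}

{\sc Proof.} It suffices to show that a fixed vector $f$ vanishes almost everywhere on each set
$Y_T=\{\psi(T)\ne0,\ \psi(\T)=0\}$. Let $T$ coincide with $\T$ outside a finite set $F$. Choose $k_n\in K$ such
that the sets $k_nF$ are disjoint. For $n\ne l$ we have
$$\psi(k_nT)\,\psi(k_lT)=\psi(\T)\,\psi(T_{nl}),$$
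where $T_{nl}$ is obtained from $\T$ by performing both modifications. Indeed, any such multiplicative identity
holds for all $\psi_w$, their limits and their translates. Hence the sets $Y_{k_nT}$ are disjoint. They have the
same mass with respect to the finite $K$-invariant measure $|f|^2M$. So this mass is 0. \qed

\punct{Proofs of Theorems \ref{th:main} and \ref{th:bijection}}
We have just seen that each $\Phi_\mu$ is positive definite. If $\mu$ is ergodic, then by Lemma \ref{l:fixed} the
cyclic span of $\xi_\T$ has only one $K$-fixed line. The projection of $\xi_\T$ to an invariant subspace is $K$-fixed,
so this span is irreducible and $\Phi_\mu$ is spherical. The converse statements of Theorem \ref{th:main} follow from
Proposition \ref{pr:canonical} and Lemma \ref{l:lift}.

Tensor kernels are factorizable. Conversely, by Lemma \ref{l:recurrent} and Theorem \ref{th:structure}, an invariant
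random factorizable kernel is a random tensor kernel. So Proposition \ref{pr:canonical} gives the bijection of Theorem
\ref{th:bijection} and shows that spherical functions have ergodic laws. An ergodic law gives an ergodic $\mu$ by Lemma
\ref{l:lift}, so its mean is spherical. \qed

\punct{The sphericity theorem}\label{ss:sphericity}
Let us deduce Neretin's theorem, which we have not used. Let $\mu$ be balanced and let $Y\subset\Omega$ be $K$-invariant.
We claim that $1_Y(\psi)=1_Y(\psi^g)$ almost everywhere on the set $\psi(g\T)\ne0$.

Approximate $Y$ by $Y_F$ as in Lemma \ref{l:lift}. Let $g\T$ coincide with $\T$ outside a finite set $C$, and choose
$k\in K$ with $kF\cap C=\varnothing$. There is $g'\in gK$ that agrees with $k$ on $F$. Since $\psi$ is a monomial,
$1_{Y_F}(\psi^k)=1_{Y_F}(\psi^{g'})$. By (\ref{eq:balance}) the two sides approximate $1_Y(\psi)$ and $1_Y(\psi^g)$ in
measure, uniformly in $k$ and $g'$. The claim follows. So if $0<\mu(Y)<1$, then the normalized restrictions of $\mu$ to $Y$
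and to its complement are balanced.

Now let $\rho$ be irreducible and let $\xi$ be a $K$-fixed unit vector. Its matrix element is an extreme positive definite
function and has the form $\Phi_\mu$. Therefore $\int_Y\psi(g\T)\,d\mu=\mu(Y)\Phi_\mu(g)$ for all invariant $Y$. By Lemma
\ref{l:fixed}, the projection of $\rho(g)\xi$ to the $K$-fixed vectors is $\Phi_\mu(g)\xi$. So all $K$-fixed vectors of
$\rho$ are multiples of $\xi$.

\section{Representations with large multiplicities}\label{s:wild}

\punct{The construction}
Let $\Gamma$ be the free product of $N\ge2$ groups of order 2, with generators $s_1,\dots,s_N$. Let $p$ be a probability
measure on $\Gamma$ supported by $1,s_1,\dots,s_N$, with positive weights $p_0,p_1,\dots,p_N$, where $p_1,\dots,p_N$ are
distinct. Let $\pi$ be a unitary representation of $\Gamma$ in a space $W$.

For $T\in\cT$, $v\in V$, $\eta\in W$ and a finite set $F\ni v$ connected in $T$, consider the following function on
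$\Gamma^F$:
$$\xi_{T,v,\eta}(x)=\prod_{\{y,z\}\in T,\ y,z\in F}p(x_y^{-1}x_z)^{1/2}\cdot\pi(x_v)\eta .$$
If $T$, $T'$ coincide outside $F$ and $v,v'\in F$, put
$$\la\xi_{T,v,\eta},\xi_{T',v',\eta'}\ra=
\sum_{x\in\Gamma\backslash\Gamma^F}\la\xi_{T,v,\eta}(x),\xi_{T',v',\eta'}(x)\ra_W .$$
This sum is finite. It does not change when we add a leaf to $F$, since $\sum p(s)=1$. So we get a Hilbert space $H_\pi$
and a unitary representation $\rho_\pi(g)\xi_{T,v,\eta}=\xi_{gT,gv,\eta}$. It is continuous because these vectors have open
stabilizers. Fix a vertex $o$ with stabilizer $K_o\subset K$, and identify $W$ with the space of vectors $\xi_{\T,o,\eta}$.
The group $G$ is transitive on $\cT\times V$, so $W$ is cyclic.

\begin{proposition}\label{pr:commutant}
The space of $K_o$-fixed vectors of $H_\pi$ is $W$. The restriction to $W$ is an isomorphism of the commutant of $\rho_\pi$
onto the commutant of $\pi$.
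\end{proposition}

{\sc Proof.} Let $T$ coincide with $\T$ outside a finite set $F\ni o,v$. Choose $k_n\in K_o$ such that the sets
$k_nF\setminus o$ are disjoint. In the inner product of $\rho_\pi(k_n)\xi_{T,v,\eta}$ with a fixed generating vector, put
$x_o=1$. For large $n$ the summation over $k_nF\setminus o$ splits off. So this sequence converges weakly to
$B_{T,v}\eta\in W$, where
$$B_{T,v}=\sum_{x\in\Gamma^F,\ x_o=1}\ \prod_{\{y,z\}\in T}p(x_y^{-1}x_z)^{1/2}
\prod_{\{y,z\}\in\T}p(x_y^{-1}x_z)^{1/2}\cdot\pi(x_v)$$
and the products run over edges inside $F$. Hence a $K_o$-fixed vector orthogonal to $W$ is zero, and the operators
$B_{T,v}$ are the compressions of the operators $\rho_\pi(g)$ to $W$.

Let $v$ be adjacent to $o$, and let $T$ be obtained from $\T$ by moving $j$ other branches from $o$ to $v$. Then
$$B_{T,v}=p_0+\sum_{i=1}^N p_i\,\bigl(2\sqrt{p_0p_i}\bigr)^j\pi(s_i).$$
The numbers $1$ and $2\sqrt{p_0p_i}$ are distinct. By the Vandermonde formula, all $\pi(s_i)$ are linear combinations of
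these operators.

An operator commuting with $\rho_\pi$ preserves $W$ and commutes there with all $B_{T,v}$, hence with $\pi$. It is
determined by its restriction, since $W$ is cyclic. Conversely, an operator commuting with $\pi$ acts on the functions
$\xi_{T,v,\eta}(x)$ pointwise. This gives a bounded operator in $H_\pi$ commuting with $\rho_\pi$. \qed

\punct{Proof of Theorem \ref{th:wild}}
a) Take $N=3$ and the regular representation $\pi$. All nontrivial conjugacy classes of $\Gamma$ are infinite, so the
commutant of $\pi$ is a factor of type ${\rm II}_1$. By Proposition \ref{pr:commutant}, $\rho_\pi$ is a factor
representation of type II.

\sm
b) Choose unitary operators $R_1$, $R_2$, $R_3$ with $R_i^2=1$ that act irreducibly in a space $W$ of dimension $n$. For
finite $n$ take the standard representation of the symmetric group $S_{n+1}$. This group is generated by two involutions
whose product is an $(n+1)$-cycle and by a transposition of two neighbors in the cycle. For $n=\infty$ take the
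permutations $j\mapsto-j$, $j\mapsto1-j$ and $(0\,1)$ acting in $\ell^2(\Z)$.

Let $N=10$, and for $i=1,2,3$ put
$$\pi(s_i)=R_i,\qquad\pi(s_{i+3})=\pi(s_{i+6})=-R_i,\qquad\pi(s_{10})=-1 .$$
Take $p_0$ slightly larger than $\max(\lambda,0)$ and put $p_{10}=p_0-\lambda$. Then $p_0+p_{10}<1$. Distribute the
remaining mass generically, subject to $p_i=p_{i+3}+p_{i+6}$ for $i=1,2,3$. We get $\sum_sp(s)\pi(s)=\lambda\cdot1$, and
therefore
$$\la\xi_{\T,u,\eta},\xi_{\T,v,\eta'}\ra=\lambda^{d(u,v)}\la\eta,\eta'\ra .$$
So the $K$-span of $W$ is the sum of $n$ copies of $\Pi_\lambda$. There are no further copies, since each copy contains a
nonzero $K_o$-fixed vector and all such vectors lie in $W$. The representation $\rho_\pi$ is irreducible by Proposition
\ref{pr:commutant}. \qed

\end{document}
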